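\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\nca}{\mathcal{N}}
\newcommand{\Xr}{X^{\mathrm{reg}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Iso}{I}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Scalar curvature and Ricci flows of low cohomogeneity]{Scalar curvature behavior of Ricci flows of low cohomogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E20, 53C30, 53C23}

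\begin{document}

\begin{abstract}
We prove that along a Ricci flow of cohomogeneity at most two without singular orbits the scalar curvature bounds the full curvature tensor pointwise, and hence blows up at a finite-time singularity. The same holds in cohomogeneity three if the orbits are aspherical.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g(t))$, $t\in[0,\omega)$, be a maximal solution to the Ricci flow
\[
\frac{\partial}{\partial t}g(t)=-2\Rc_{g(t)},\qquad g(0)=g_0 .
\]
In this article all flows are connected and complete, with bounded curvature on compact time intervals. If $\omega<\infty$ then $\sup_M|\Rm|\geq c(n)/(\omega-t)$ \cite{Ham}, and one would like to know when the singularity is already visible in the scalar curvature $R$.

On closed manifolds the Ricci curvature must be unbounded \cite{Ses}. The scalar curvature is unbounded for Type-I singularities \cite{EMT}, for the K\"ahler Ricci flow \cite{Zh}, and, by the recent preprint \cite{O2}, in dimension four. In dimension three more is true, since the Hamilton--Ivey estimate \cite{Ham,Iv} bounds $|\Rm|$ pointwise in terms of $R$. On the other hand, it is shown in \cite{O1}, building on work of M.~Stolarski \cite{St}, that in high dimensions $R$ may stay bounded. These examples have cohomogeneity one, and the singularity forms at their singular orbits.

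For homogeneous flows of any dimension, R.~Lafuente \cite{Laf} proved that $R\to\infty$ at a finite forward singular time. C.~B\"ohm \cite{Bo3} showed that such singularities are of Type I, and B\"ohm, Lafuente and M.~Simon \cite{BLS} bounded $|\Rm|$ in terms of $R$ with dimensional constants. The homogeneous flows which do become singular were recently determined in \cite{CCZ}. For special classes of inhomogeneous flows with symmetry see for instance \cite{AK,LS}.

Our aim is to replace homogeneity by a much weaker assumption. Recall that the \emph{cohomogeneity} of a proper action of a Lie group $G$ is the codimension of its principal orbits, and that orbits of smaller dimension are called \emph{singular}. We call a proper action \emph{admissible} if either
\begin{itemize}
\item[(a)] its cohomogeneity is at most two, or
\item[(b)] its cohomogeneity is three and its principal orbits are aspherical.
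\end{itemize}
Nothing else is required of $G$, of the isotropy groups or of the dimension of $M$, and exceptional orbits are allowed. We write $R_+=\max\{R,0\}$.

\begin{theorem}\label{main}
Let $(M,g(t))$, $t\in[0,\omega)$, be a maximal Ricci flow with $\omega<\infty$. Assume that $g_0$ is invariant under an admissible action without singular orbits, and that it has positive injectivity radius (which is automatic if $M/G$ is compact). Then there are constants $c,C>0$ such that:
\begin{itemize}
\item[(i)] $|\Rm|\leq C(1+R_+)$ at every point of $M\times[0,\omega)$.
\item[(ii)] $\sup_M R(g(t))\geq c/(\omega-t)$ for all $t$ close to $\omega$.
\end{itemize}
\end{theorem}

The forward part of Lafuente's theorem is contained in the case of cohomogeneity zero. Theorem \ref{main} covers, for example, all invariant metrics on principal bundles over closed surfaces, all multiply warped products over closed surfaces with homogeneous fibers, and all invariant metrics on principal torus bundles over closed $3$-manifolds. Clearly it is enough to have the action on the universal cover.

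We deduce Theorem \ref{main} from a scale-invariant estimate. In it, \emph{$Y$-noncollapsed} means that the pointed Nash entropy is bounded below by $-Y$ (see Section \ref{heat}).

\begin{theorem}\label{estimate}
Let $(M^n,g(t))$, $t\in[0,T]$, be a $Y$-noncollapsed Ricci flow which is invariant under an admissible action without singular orbits. Then
\[
|\Rm|(x,t)\leq C(n,Y)\Big(R(x,t)+\frac nt\Big),\qquad \forall (x,t)\in M\times(0,T].
\]
\end{theorem}

The bounds on the cohomogeneity are optimal here. The estimate fails in cohomogeneity three when the orbits are spheres, and in cohomogeneity four when they are Euclidean spaces (Remark \ref{sharp}). Singular orbits cannot be allowed either, by \cite{O1}, but they are the only place where the scalar curvature can lose control.

\begin{theorem}\label{singular}
Assume the hypotheses of Theorem \ref{main}, except that the action may have singular orbits, and let $S$ be their union. Then there is a constant $C$ such that, for all $x\in M\setminus S$ and $t\in[0,\omega)$,
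\[
|\Rm|(x,t)\leq C\Big(1+\sup_MR_+(g(t))+d_{g(t)}(x,S)^{-2}\Big).
\]
\end{theorem}

The flow is no longer an ODE, so the bracket flow used in \cite{Laf} is not available. Our main tool is R.~Bamler's structure theory \cite{Ba1,Ba2,Ba3}, by which a failure of the estimate produces a singular Ricci-flat cone, approximated by the flows only on its regular part. In Section \ref{distance} we extend the approximation across the singular set. In Section \ref{orbit}, which contains the main new argument, we show that the topology of the orbit spaces rules out such a cone. The theorems are proved in Section \ref{scalar}, where we also obtain a compactness result for Einstein manifolds.

\section{Preliminaries}

Homology and cohomology have real coefficients. The isometries of $g_0$ are isometries of every $g(t)$, by uniqueness \cite{CZ}.

\subsection{Actions without singular orbits}\label{actions}
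Given a proper isometric action on $M$, the identity component of the group of all its lifts acts properly on the universal cover of $M$. The new orbits cover the components of the old ones, so admissibility and the absence of singular orbits are preserved.

Let then $G$ be connected and act properly, without singular orbits, on a simply connected manifold $M$. Let $\pi:M\to M/G$ be the projection. By the slice theorem, the identity components $G_x^0$ of the isotropy groups are all conjugate and the slice representations have finite image. In particular all orbits have the same universal cover. The normal bundle of the orbits is orientable, and $G$ preserves its orientation. Hence in cohomogeneity $d\in\{2,3\}$ the orbit space is locally the quotient of $\RR^d$ by a finite subgroup of $\SO(d)$, and so it is an oriented topological $d$-manifold without boundary. It is simply connected because the orbits are connected. For $d=2$ it is therefore $\RR^2$ or $S^2$.

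Let $V\subset H^1(G)$ be the space of classes which vanish on $G_x^0$. It does not depend on $x$.

\begin{lemma}\label{leray}
For each connected open set $D\subset M/G$ there is an exact sequence
\[
0\to H^1(D)\to H^1(\pi^{-1}D)\to V\to H^2(D),
\]
natural in $D$, in which the map to $V$ is the pull-back by any orbit map $G\to\pi^{-1}D$.
\end{lemma}

\begin{proof}
The homotopy sequence of $G\to G/G_x^0$ identifies $H^1(G/G_x^0)$ with $V$. The deck group of the finite covering $G/G_x^0\to G/G_x$ acts trivially on $V$, because right translations of $G$ are homotopic to the identity. Thus each orbit map identifies $H^1(Gx)$ with $V$. Invariant tubes retract onto their central orbits, so the sheaves $\pi_*\RR$ and $R^1\pi_*\RR$ are constant, with stalks $\RR$ and $V$. The claim is now the low-degree exact sequence of the Leray spectral sequence.
\end{proof}

\subsection{Heat kernels and limits of Ricci flows}\label{heat}
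Let $K(x,t;y,s)$ be the heat kernel of a Ricci flow on $[a,b]$, and consider the probability measures $\nu_{x,t;s}=K(x,t;\cdot,s)\,d\vol_{g(s)}$. The pointed Nash entropy is
\[
\nca_{x,t}(\tau)=-\int_M\log K(x,t;\cdot,t-\tau)\,d\nu_{x,t;t-\tau}-\tfrac n2\log(4\pi\tau)-\tfrac n2 .
\]
The flow is \emph{$Y$-noncollapsed} if $\nca_{x,t}(\tau)\geq-Y$ whenever $a\leq t-\tau<t\leq b$. This condition is scale invariant. It passes to coverings, on which the heat kernel is smaller. The entropy is non-increasing in $\tau$, and $\nca_{x,t}(t-a)\geq\mu(g(a),t-a)$, where $\mu$ is Perelman's functional \cite{Pe}. Recall also that $R\geq-n/(2(t-a))$.

We will use the following results. They hold for the non-compact flows considered here by \cite[Appendix A]{Ba4}. We denote by $W_1^s$ the $1$-Wasserstein distance of $g(s)$.

\begin{itemize}
\item[(h1)] \cite[Lemma 2.7, Propositions 3.12, 9.5]{Ba1} We have $W_1^s(\nu_{x,t;s},\nu_{y,t;s})\leq d_{g(t)}(x,y)$. For some $H=H(n)$, each $\nu_{x,t;s}$ has a \emph{center}, that is, a point $z$ with $\int d_{g(s)}(z,\cdot)^2d\nu_{x,t;s}\leq H^2(t-s)$. For a fixed flow and fixed $s,t$, the distance from $x$ to $z$ is bounded independently of $x$.
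\item[(h2)] \cite[Theorem 7.1]{Ba1} If the flow is $Y$-noncollapsed, $t-s\leq1$ and $R\geq-1$ on $[s,t]$, then $K(x,t;y,s)\leq C(n,Y)(t-s)^{-n/2}$.
\item[(h3)] \cite[Theorem 4.1]{Ba1} There is an increasing homeomorphism $\Phi:\RR\to(0,1)$ such that, if $u$ solves the heat equation on $(s,t]$ and $0<u<1$, then $\Phi^{-1}\circ u(\cdot,t)$ is $(t-s)^{-1/2}$-Lipschitz.
\item[(h4)] \cite[Theorem 10.2]{Ba1} There is $\eps_n>0$ such that $\nca_{x,t}(r^2)\geq-\eps_n$ implies $|\Rm|(x,t)\leq(\eps_nr)^{-2}$.
\item[(h5)] \cite[Theorem 6.1]{Ba1} If the flow is $Y$-noncollapsed, $t-r^2\geq a$ and $R(\cdot,t)\leq r^{-2}$ on $B_{g(t)}(x,r)$, then this ball has volume at least $c(n,Y)r^n$.
\item[(h6)] (Backward pseudolocality \cite[Section 2]{Ba3}.) For $\alpha\in(0,1)$ there is $\eps=\eps(n,\alpha)>0$ with the following property. If $t-r^2\geq a$, the ball $B_{g(t)}(x,r)$ has volume at least $\alpha r^n$, and $|\Rm|(\cdot,t)\leq(\alpha r)^{-2}$ on it, then $|\Rm|(x,\cdot)\leq(\eps r)^{-2}$ on $[t-(\eps r)^2,t]$.
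\end{itemize}

The next statement collects \cite[Theorems 2.5, 2.6, 2.10, 2.16, 2.18]{Ba3} and \cite[Theorem 6.58]{Ba2}.

\begin{theorem}[Bamler]\label{bamler}
Let $(M_i^n,g_i(t))$, $t\in[-T_i,0]$, be $Y$-noncollapsed Ricci flows with $T_i\to\infty$. Let $x_i\in M_i$, and assume that for some constant $N_\infty<0$ and every $\tau>0$,
\[
\nca_{x_i,0}(\tau)\to N_\infty,\qquad \int_{-\tau}^0\int_{M_i}|\Rc|^2\,d\nu_{x_i,0;t}\,dt\to0 .
\]
Then a subsequence $\mathbb F$-converges to the static flow on a proper metric cone $X\neq\RR^n$, and the following hold.
\begin{itemize}
\item[(i)] $X$ is the metric completion of a connected Ricci-flat $n$-manifold $\Xr$, whose complement has codimension at least four.
\item[(ii)] The convergence is smooth on $\Xr\times(-\infty,0)$.
\item[(iii)] At each point of $X$ there are tangent cones, and they equal $\RR^n$ exactly at the points of $\Xr$. Each of them is a proper metric cone whose static flow is a limit of rescaled and time-translated flows of the sequence, and it again satisfies {\rm(i)--(iii)}.
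\end{itemize}
\end{theorem}

By a \emph{model cone} we mean a product $X=\RR^k\times C(L)$, where $C(L)\neq\RR^m$ is a Ricci-flat cone of dimension $m=n-k\geq4$ over a smooth, closed, connected manifold $L$. Its singular set is $\Sigma=\RR^k\times\{\text{vertex}\}$. We put $\Xr=X\setminus\Sigma$ and $\rho=d_X(\Sigma,\cdot)$. Since $L$ is Einstein with positive scalar curvature, $\pi_1(L)$ is finite. Isometries of $X$ preserve $\Sigma$, so the isometry group is $\Iso(X)=\Iso(\RR^k)\times\Iso(L)$.

\begin{corollary}\label{model}
In Theorem \ref{bamler}, after passing to a subsequence, rescaling and translating time, there are a model cone $X$, open sets $U_i$ exhausting $\Xr$ and embeddings $\psi_i:U_i\to M_i$ such that
\begin{equation}\label{smooth}
\psi_i^*g_i(t)\to g_X\ \text{ in }C^\infty_{\rm loc}(\Xr\times[-2,0]),\qquad \liminf_{i\to\infty}\inf_{M_i\times[-2,0]}R\geq0 .
\end{equation}
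\end{corollary}

\begin{proof}
This is the usual dimension reduction. Among the iterated tangent cones other than $\RR^n$ choose one, $X=\RR^k\times C(L)$, with $k$ maximal. A tangent cone at a point outside $\Sigma$ splits off $\RR^{k+1}$, so it is $\RR^n$ and the point is regular. At the points of $\Sigma$ the tangent cone is $X$ itself. Thus $\Sigma$ is the singular set, and $X$ is a model cone by (i). The limit flow is static, so by following worldlines we may take the embeddings in (ii) independent of time. Finally, translate $[-3,-1]$ to $[-2,0]$. The bound on $R$ holds because the initial times tend to $-\infty$.
\end{proof}

\section{The distance along flows converging to a cone}\label{distance}

Condition \eqref{smooth} says nothing about the part of $M_i$ outside the image of $\psi_i$, which a priori could contain long thin necks leading to other large regions. In this section we gain control of that part by comparing points through their heat kernels. This way of measuring distances goes back to \cite{Ba1}, and it was used by H.~Fang and Y.~Li \cite{FL} to obtain Gromov--Hausdorff convergence of space-times. We give a direct proof of the version that we need.

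\begin{definition}\label{conv}
Let $(M_i,g_i)$ be Riemannian manifolds, not necessarily complete, with isometric actions of groups $G_i$. We say that they \emph{converge} to a model cone $X$ if there are $G_i$-invariant pseudo-metrics $d_i\leq d_{g_i}$, points $p_i\in M_i$, numbers $A_i\to\infty$, maps $f_i:\{d_i(p_i,\cdot)\leq A_i\}\to X$, and embeddings $\psi_i:U_i\to M_i$ of open sets exhausting $\Xr$, such that:
\begin{itemize}
\item[(c1)] $\psi_i^*g_i\to g_X$ in $C^\infty_{\rm loc}(\Xr)$.
\item[(c2)] The domain of $f_i$ is compact, the sequence $f_i(p_i)$ is bounded, and $\sup_{y,y'}|d_i(y,y')-d_X(f_i(y),f_i(y'))|\to0$.
\item[(c3)] Let $y\in\Xr$ and $y_i\in M_i$. Along any subsequence, $f_i(y_i)\to y$ if and only if $\psi_i^{-1}(y_i)\to y$. (Each statement includes that its terms are eventually defined.)
\end{itemize}
\end{definition}

For the rest of this section, $(M_i,g_i(t))$ are $Y$-noncollapsed flows satisfying \eqref{smooth}. We identify compact subsets of $\Xr$ with their images under $\psi_i$, and we fix $p\in\Xr$. For $\phi\in C_c^\infty(\Xr)$ we have $\frac{d}{ds}\int\phi\,d\nu_{y,t;s}=-\int\Delta\phi\,d\nu_{y,t;s}$. Hence, for large $i$,
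\begin{equation}\label{test}
\Big|\int\phi\,d\nu_{y,t;s}-\phi(y)\Big|\leq C_\phi(t-s),\qquad y\in M_i,\quad -2\leq s<t\leq0 .
\end{equation}

The following lemma says that there is no shortcut through the singular region, and no volume hidden in it.

\begin{lemma}\label{thick}
Fix $s\in[-1,0]$.
\begin{itemize}
\item[(i)] $d_{g_i(s)}\to d_X$ uniformly on compact subsets of $\Xr\times\Xr$.
\item[(ii)] Given $A,\eps>0$ there is a compact set $Z\subset\Xr$ such that $B_{g_i(s)}(p,A)\setminus Z$ has $g_i(s)$-volume less than $\eps$ for large $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$, and let $\eta_r=\eta(\rho/r)$. Then $|\nabla\eta_r|\leq Cr^{-1}$ and $|\Delta\eta_r|\leq Cr^{-2}$. These derivatives are supported in $\{\rho\leq2r\}$, which meets a ball of radius $b$ in a set of volume at most $Cb^kr^m$. Below, $o(1)$ refers to $i\to\infty$ with all other parameters fixed.

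(i) By equicontinuity it suffices to consider fixed points $x\neq y$. Let $D=d_X(x,y)$. As $d_X$ is the length metric of $\Xr$, we have $d_{g_i(s)}(x,y)\leq D+o(1)$. For the reverse inequality put
\[
\phi=\eta_r\cdot(D-d_X(x,\cdot))_+,\qquad u(z)=\int\phi\,d\nu_{z,s;s-\tau},\qquad 0<\tau\leq1 .
\]
Along a Ricci flow, the norm of the gradient of a solution to the heat equation is a subsolution. So (h2) gives
\[
|\nabla u|(z)\leq\int|\nabla\phi|\,d\nu_{z,s;s-\tau}\leq1+C\tau^{-n/2}r^{m-1}+o(1),\qquad z\in M_i,
\]
with $C$ independent of $r$ and $\tau$. Let $\eps>0$ be small, and apply \eqref{test} to bump functions supported in the $\eps$-balls about $x$ and $y$. We obtain $u(x)-u(y)\geq D-2\eps-C_\eps\tau$ for all small $r$. Letting $i\to\infty$, $r\to0$, $\tau\to0$ and $\eps\to0$, in this order, yields $\liminf d_{g_i(s)}(x,y)\geq D$.

(ii) Take $\phi\in C_c^\infty(\Xr)$ with $0\leq\phi\leq\frac12=\phi(p)$, and let $u$ solve the heat equation on $M_i\times[s-\tau,s]$ with initial value $\phi$. By \eqref{test} we can fix $\tau\in(0,1]$ so that $u(p,s)\geq\frac14$ for large $i$. By (h3), $u(\cdot,s)\geq c>0$ on $B_{g_i(s)}(p,A)$, with $c$ independent of $i$. Since $\frac{d}{dt}\int u=-\int Ru$, we also have $\int u\leq\int_X\phi+o(1)$ at all times.

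Let $|\cdot|$ be the distance to a fixed point of $\Sigma$, and let $\zeta=\eta_r\cdot(1-\eta(|\cdot|/b))$, with $b$ large and $r$ small so that $\zeta=1$ on $\supp\phi$. Using that $u$ and $\int u$ are bounded, and that $R\to0$ on $\supp\zeta$, we get
\[
\frac{d}{dt}\int u\zeta=\int u(\Delta\zeta-R\zeta)\geq-Cb^{-2}-Cb^kr^{m-2}-o(1).
\]
Therefore, at time $s$,
\[
c\,\vol\big(B_{g_i(s)}(p,A)\setminus\supp\zeta\big)\leq\int u(1-\zeta)\leq Cb^{-2}+Cb^kr^{m-2}+o(1).
\]
Choose first $b$ and then $r$, and take $Z=\supp\zeta$.
\end{proof}

\begin{proposition}\label{GH}
If $G_i$ acts by isometries of all the metrics $g_i(t)$, then $(M_i,g_i(0))$ converges to $X$ in the sense of Definition \ref{conv}.
\end{proposition}

\begin{proof}
For $0<\delta\leq1$ define
\[
d_i^\delta(y,y')=W_1^{-\delta^2}(\nu_{y,0;-\delta^2},\nu_{y',0;-\delta^2}).
\]
This is a $G_i$-invariant pseudo-metric. By (h1) it is at most $d_{g_i(0)}$ and its closed balls are compact. Let $B_i^\delta(y)$ be the $g_i(-\delta^2)$-ball of radius $2H\delta$ about a center of $\nu_{y,0;-\delta^2}$. It carries at least $\frac34$ of that measure, so by (h2) its volume is at least $c(n,Y)\delta^n$. Moreover, the triangle inequality for $W_1$ gives
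\begin{equation}\label{centers}
|d_i^\delta(y,y')-d_{g_i(-\delta^2)}(w,w')|\leq6H\delta,\qquad w\in B_i^\delta(y),\ w'\in B_i^\delta(y').
\end{equation}

Fix a large integer $j$ and let $\delta=1/j$. By \eqref{test}, for large $i$ the ball $B_i^\delta(p)$ contains a point at $g_i(-\delta^2)$-distance at most $1$ from $p$. By \eqref{centers}, all the balls $B_i^\delta(y)$ with $d_i^\delta(p,y)\leq j$ then lie within distance $j+1+6H$ of $p$. Lemma \ref{thick} provides a compact set $Z_j\subset\Xr$ and an index $i_j$ such that, for $i\geq i_j$, each of these balls meets $Z_j$ and $|d_{g_i(-\delta^2)}-d_X|\leq1/j$ on $Z_j\times Z_j$. We take $i_j$ strictly increasing. For $i_j\leq i<i_{j+1}$ set
\[
\delta_i=1/j,\qquad d_i=d_i^{\delta_i},\qquad A_i=j,\qquad p_i=\psi_i(p),
\]
and let $f_i(y)$ be any point of $Z_j\cap B_i^{\delta_i}(y)$. Then (c1) is given, and (c2) follows from \eqref{centers}.

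To check (c3), let $0\leq\phi\leq1$ be a bump function equal to $1$ near $y$ and supported in an arbitrarily small neighborhood of $y$. By \eqref{test},
\[
\int\phi\,d\nu_{y_i,0;-\delta_i^2}-\phi(y_i)\to0 .
\]
If $\psi_i^{-1}(y_i)\to y$, then $d_i(p_i,y_i)$ is bounded and the integral tends to $1$. So $\supp\phi$ meets $B_i^{\delta_i}(y_i)$, whose diameter tends to $0$, and hence $f_i(y_i)\to y$. Conversely, if $f_i(y_i)\to y$, then eventually $\phi=1$ on $B_i^{\delta_i}(y_i)$. So the integral is at least $\frac34$, and $y_i\in\supp\phi$ for large $i$.
\end{proof}

\section{Orbit spaces and Ricci-flat cones}\label{orbit}

This section is devoted to the following result, in which the Ricci flow plays no role.

\begin{theorem}\label{nocone}
Let $(M_i,g_i)$ be simply connected Riemannian $n$-manifolds, each with an admissible isometric action without singular orbits of a connected Lie group $G_i$. Then they do not converge to a model cone.
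\end{theorem}

Suppose that they converge to $X$. Passing to a subsequence, and multiplying $M_i$ and $X$ by $\RR$ or $\RR^2$ if necessary, we may assume that the cohomogeneity is always two, or that it is always three and all orbits are aspherical.

We write $y_i\to y$ if $f_i(y_i)\to y$. Every sequence at bounded $d_i$-distance from $p_i$ subconverges. Every point of $X$ is a limit, since $\Xr$ is dense. For $\gamma_i\in G_i$ and $\gamma\in\Iso(X)$, we write $\gamma_i\to\gamma$ if $y_i\to y$ implies $\gamma_iy_i\to\gamma y$. By the Arzel\`a--Ascoli argument of equivariant Gromov--Hausdorff convergence \cite[Section 3]{FY}, after passing to a subsequence there is a closed subgroup $\Gamma\subset\Iso(X)$ with two properties. Each element of $\Gamma$ is a limit of elements of $G_i$, and each sequence $\gamma_i\in G_i$ with $d_i(\gamma_ip_i,p_i)$ bounded subconverges to an element of $\Gamma$.

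Let $\pi_i:M_i\to Q_i=M_i/G_i$ and $\pi:X\to Q=X/\Gamma$ be the projections, and let $\bar d_i$ be the quotient of $d_i$. We write $q_i\to q$ if these points have lifts $y_i\to y$. In that case any lift of $q$ is a limit of lifts of $q_i$. If also $q_i'\to q'$, then $\bar d_i(q_i,q_i')\to d_Q(q,q')$. We will often use the following two consequences.

\begin{itemize}
\item[(p1)] Let $E_i\subset M_i$ be sets at uniformly bounded $d_i$-distance from $p_i$, all of whose subsequential limit points lie in the interior $W^\circ$ of a compact set $W\subset\Xr$. Then $E_i\subset\psi_i(W^\circ)$ for large $i$.
\item[(p2)] Let $h$ be a continuous map from $Q$ to a convex subset of a Euclidean space, constant outside a compact set. Then there are continuous maps $h_i$ from $Q_i$ to the same convex set, equal to that constant outside a compact $\bar d_i$-ball of fixed radius about $\pi_i(p_i)$, such that $q_i\to q$ implies $h_i(q_i)\to h(q)$.
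\end{itemize}
Indeed, (p1) follows from (c3). For (p2), transfer the values of $h$ to finer and finer $\bar d_i$-nets by means of $f_i$, and interpolate with a partition of unity.

Fix $x\in\Sigma$ on a principal orbit of the action of $\Gamma$ on $\Sigma$, and fix $x_i\to x$. For $0<a<b$, the compact sets
\[
W(A,a,b)=\overline B_\Sigma(x,A)\times\{a\leq\rho\leq b\}\subset\Xr
\]
and their interiors are connected and have finite fundamental group.

\subsection{Cohomogeneity two}
Here $Q_i$ is $S^2$ or $\RR^2$. Let $Q_i^+\cong S^2$ be $Q_i$ in the first case and its one-point compactification in the second. The next two lemmas contradict each other.

\begin{lemma}\label{transitive}
$\Gamma$ acts transitively on $\Sigma$.
\end{lemma}

\begin{proof}
Let $d_{Q_i}$ be the quotient of the Riemannian distance. If $q_i\to q$ and $q_i'\to q'$ with $q,q'\in\Xr/\Gamma$, then $d_{Q_i}(q_i,q_i')\to d_Q(q,q')$. The lower bound follows from $\bar d_i\leq d_{Q_i}$, and the upper bound from (c1) and (c3). So small $d_{Q_i}$-balls about $q_i$ converge to the corresponding balls about $q$ in the Gromov--Hausdorff sense. As quotients of regions of bounded curvature, they have a uniform lower curvature bound in the sense of Alexandrov. Hence $\dim Q\leq2$ \cite{BGP}.

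Suppose that $\Gamma x$ has codimension $l\geq1$ in $\Sigma$. By the slice theorem, $\pi(x)$ has a relatively compact open neighborhood $\Omega\cong\RR^l\times C(L/\Gamma_x)$. Since $\dim Q\leq2$, we have $l=1$ and $L/\Gamma_x$ is a point. So $\Omega$ is a closed half-plane, and its one-point compactification $\Omega^+$ is a closed disc. Let $h:Q\to\Omega^+$ be the map which sends the complement of $\Omega$ to the point at infinity, and let $h_i:Q_i^+\to\Omega^+$ be given by (p2).

Choose $q\in\Omega$ corresponding to a principal $\Gamma$-orbit in $\Xr$, and choose $q_i\to q$. Near $q$ the space $Q$ is a smooth surface. A strainer at $q$ and approximating strainers at $q_i$ define distance coordinates
\[
\alpha:B_Q(q,r)\to\RR^2,\qquad\alpha_i:B_{Q_i}(q_i,r)\to\RR^2,\qquad\alpha(q)=\alpha_i(q_i)=0 .
\]
By \cite[Theorem 9.4]{BGP}, for some small $r$ independent of $i$ these are $2$-bi-Lipschitz homeomorphisms onto open sets. Their images then contain the open disc of radius $r/4$. We may assume that $B_Q(q,r)\subset\Omega$. Compose $\alpha$ and $\alpha_i$ with the map $\RR^2\to S^2$ which collapses the complement of the open disc of radius $r/5$, and extend by a constant. This gives maps $\beta:Q\to S^2$ and $\beta_i:Q_i^+\to S^2$. Each $\beta_i$ has degree $\pm1$, and $q_i'\to q'$ implies $\beta_i(q_i')\to\beta(q')$.

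Now $\beta=\bar\beta\circ h$ for a continuous $\bar\beta:\Omega^+\to S^2$. The maps $\beta_i$ and $\bar\beta\circ h_i$ agree outside a $\bar d_i$-ball of fixed radius, and they have the same limits along convergent sequences. Thus for large $i$ they are uniformly close, and hence homotopic. This is absurd, because $\bar\beta\circ h_i$ factors through a disc.
\end{proof}

\begin{lemma}\label{nottransitive}
$\Gamma$ does not act transitively on $\Sigma$.
\end{lemma}

\begin{proof}
Suppose that it does. Then the invariant functions $\rho_i=d_i(G_ix_i,\cdot)$ satisfy $\rho_i(y_i)\to\rho(y)$ whenever $y_i\to y$. Let $o_i=\pi_i(x_i)$, and choose $o_i'\in Q_i$ with $\rho_i(o_i')\to6$. Fix a homotopy equivalence $\theta:Q_i^+\setminus\{o_i,o_i'\}\to\RR/\mathbb Z$. For a path, or a real $1$-chain, in $M_i$ which avoids the orbits $o_i$ and $o_i'$, we call the increment of $\theta\circ\pi_i$ along it its \emph{winding}. Put
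\[
E=\{1\leq\rho_i\leq2\},\qquad E'=\{\tfrac14<\rho_i<4\}.
\]
For large $i$ the following hold, with distances and diameters measured by $d_i$.
\begin{itemize}
\item[(1)] Each point with $\rho_i<2$ is within distance $4$ of a point of $E$.
\item[(2)] Two points of $E$ at distance at most $9$ are joined by a path in $E'$ of diameter at most $40$.
\item[(3)] A loop in $E'$ of diameter at most $120$ has winding zero.
\end{itemize}
These statements are $G_i$-invariant, so it suffices to check them near $x_i$. For (1), use a sequence converging to a point $y$ with $d_X(x,y)=\rho(y)=\frac32$. In (2) we may assume that both points are within distance $12$ of $x_i$. By (p1) they lie in $\psi_i(W(13,\frac12,3))$, which is a connected subset of $E'$ of diameter at most $40$. In (3) we may likewise assume that the loop lies in $\psi_i(W(126,\frac18,5))$. This set avoids $o_i$ and $o_i'$ and has finite fundamental group.

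Fix such an $i$. For $y,y'\in E$ with $d_i(y,y')\leq9$, let $w(y,y')$ be the winding of a path from $y$ to $y'$ as in (2). By (3) it is well defined, and
\begin{equation}\label{cocycle}
w(y,y')+w(y',y'')=w(y,y'')
\end{equation}
whenever the three terms are defined.

Let $D$ be the component of $\{\rho_i<2\}\subset Q_i$ which contains $o_i$. Choose a compact subsurface $D_0\subset D$ whose interior contains the compact set $D\cap\{\rho_i\leq1\}$ and whose boundary avoids the discrete set of exceptional orbits. The orbits are connected, so each boundary circle lifts to a loop in $E$. The resulting cycle $z'$ has winding $\pm1$, since $D_0$ contains $o_i$ but not $o_i'$. Its projection vanishes in $H_1(D)$. By the dual of Lemma \ref{leray}, $z'$ is homologous in $\pi_i^{-1}D$ to a real cycle $z''$ in a single orbit, which we may choose over $\partial D_0$. Thus $z=z'-z''$ is a cycle in $E$ of winding $\pm1$, and it bounds a real $2$-chain in $\{\rho_i<2\}$.

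Subdivide this chain until all its simplices have diameter at most $1$. By (1), choose for each vertex $v$ a point $\hat v\in E$ with $d_i(v,\hat v)\leq4$, taking $\hat v=v$ if $v\in E$. Assign the number $w(\hat v,\hat v')$ to each edge from $v$ to $v'$. By \eqref{cocycle} this cochain vanishes on the boundary of each triangle, and hence on $z$. But on each edge of $z$ its value is the winding of that edge. So $z$ has winding zero, a contradiction.
\end{proof}

\subsection{Cohomogeneity three}
Now $Q_i$ is a simply connected $3$-manifold, and $F_i=G_ix_i$ is an aspherical manifold of dimension $n-3\geq k+1$. We will show that $F_i$ is too large to be squeezed onto $\Sigma$.

\begin{lemma}\label{H2}
Let $W=W(7,\frac12,2)$ and $D_i=\pi_i\psi_i(W^\circ)$. Then the restriction $H^2(Q_i)\to H^2(D_i)$ vanishes for large $i$.
\end{lemma}

\begin{proof}
We first find a relatively compact open set $O\subset Q$ containing $\pi(W)$, such that $\pi^{-1}(\partial O)$ lies in one component of the open set $\Xr\setminus\Gamma W$. We have $\Gamma W=\Sigma'\times\{\frac12\leq\rho\leq2\}$, where $\Sigma'=\Gamma\,\overline B_\Sigma(x,7)$. If $\Sigma'=\Sigma$, take $O=\{\rho<3\}$. Otherwise $\Xr\setminus\Gamma W$ is connected, and any neighborhood of $\pi(W)$ with compact closure in $\Xr/\Gamma$ will do.

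Apply (p2) to $h=\min\{d_Q(O,\cdot),1\}-d_Q(Q\setminus O,\cdot)$, which vanishes exactly on $\partial O$. For large $i$, the function $h_i$ is negative on $D_i$ and equals $1$ outside a compact set. We claim that $\{h_i=0\}$ lies in one path component of $Q_i\setminus D_i$ for large $i$. Indeed, two sequences of zeros have lifts which subconverge to points of $\pi^{-1}(\partial O)$. Join these two points by a path in $\Xr\setminus\Gamma W$. After adjusting its ends by (c3), its image under $\pi_i\psi_i$ joins the two zeros. This image eventually avoids $D_i$, since all limits of points of $D_i$ lie in $\pi(W)$.

The space $H_2(D_i)$ is spanned by closed, connected, oriented embedded surfaces. As $Q_i$ is simply connected, such a surface separates it into two components, and both meet $D_i$. One of them misses $\{h_i=0\}$. On that one $h_i<0$, so it is relatively compact and the surface is null-homologous in $Q_i$.
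\end{proof}

\begin{lemma}\label{loops}
For large $i$, every loop in $F_i$ of $d_i$-diameter at most $6$ is contractible in $F_i$.
\end{lemma}

\begin{proof}
Choose $y\in X$ with $d_X(x,y)=\rho(y)=1$, and let $y_i=\psi_i(y)$. By (p1), for large $i$ every $\gamma\in G_i$ with $d_i(\gamma x_i,x_i)\leq6$ maps $y_i$ into $\psi_i(W^\circ)$.

We may assume that the loop $\ell$ is based at $x_i$. Lift it to a path in $G_i$ starting at the identity. The compact group $(G_i)_{x_i}$ has finitely many components. Hence some power $\ell^N$ is, up to parametrization, of the form $\gamma(t)x_i$ for a \emph{loop} $\gamma$ in $G_i$. Then $\gamma(t)y_i$ is a loop in $\psi_i(W^\circ)$, which has finite fundamental group, so it vanishes in $H_1(\pi_i^{-1}D_i)$.

By Lemma \ref{H2} and the naturality in Lemma \ref{leray}, the map $V\to H^2(D_i)$ is zero. So every class in $V$ comes from $H^1(\pi_i^{-1}D_i)$, and therefore vanishes on $\gamma$. Since $\pi_1(G_i)$ is abelian, a non-zero multiple of $\gamma$ comes from $\pi_1((G_i)_{x_i}^0)$. Thus $\ell$ has finite order in $\pi_1(F_i)$. This group is torsion-free, because $F_i$ is an aspherical manifold.
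\end{proof}

The last step uses radial projections in a nerve, in the manner of Federer--Fleming and Gromov \cite{Gr}.

\begin{lemma}\label{cover}
For large $i$, the orbit $F_i$ has a locally finite open cover of multiplicity at most $k+1$, each member of which lies in a $d_i$-ball of radius $2$.
\end{lemma}

\begin{proof}
In this proof $C$ denotes constants independent of $i$. All limits of points of $F_i$ lie in $\Gamma x\subset\Sigma\cong\RR^k$. By homogeneity there are therefore $\eps_i\to0$ such that, for each $\eps\in[\eps_i,1]$, every $d_i$-ball of radius $6$ in $F_i$ is a union of at most $C\eps^{-k}$ sets of diameter at most $\eps$.

Take a maximal $1$-separated set $\{a\}$ in $F_i$, and consider the nerve of the cover by the open balls of radius $2$ about its points. Each vertex has at most $C$ neighbors. The functions $(2-d_i(a,\cdot))_+$, divided by their sum, define a $C$-Lipschitz map from $F_i$ to the nerve, realized with standard simplices in $\ell^2$. Its image has the following property.
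\begin{itemize}
\item[$(*)$] For each $\eps\in[\eps_i,1]$, its intersection with any closed simplex is a union of at most $C\eps^{-k}$ sets of diameter at most $C\eps$.
\end{itemize}
Suppose that the image lies in the $j$-skeleton, with $j>k$. In each $j$-simplex, the $\eps$-neighborhood of the part of the image lying there has volume at most $C\eps^{j-k}$. So for a small $\eps$ independent of $i$, and for large $i$, each $j$-simplex contains a point at distance at least $\eps$ from that part and from the boundary. Radial projection from these points moves the image into the $(j-1)$-skeleton. On each simplex it is uniformly Lipschitz on the image, so $(*)$ persists with a larger $C$.

After a bounded number of steps we obtain a continuous map into the $k$-skeleton. The preimage of the open star of a vertex can only shrink at each step. These preimages form the required cover.
\end{proof}

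\begin{proof}[Proof of Theorem \ref{nocone}]
Lemmas \ref{transitive} and \ref{nottransitive} exclude cohomogeneity two. In cohomogeneity three, fix a large $i$, and let $\widetilde F$ be the universal cover of $F_i$ with the lifted homogeneous Riemannian metric. By Lemma \ref{loops} the covering is trivial over each open $d_i$-ball of radius $3$. The closed $d_i$-balls of radius $2$ are compact and mutually congruent, so the preimage of each one is a disjoint union of copies of it of uniformly bounded diameter. Thus the cover in Lemma \ref{cover} lifts to a locally finite, uniformly bounded open cover of $\widetilde F$, whose nerve has dimension at most $k<\dim\widetilde F$.

This is impossible, by a well-known argument of Gromov \cite{Gr}. Being contractible and homogeneous, $\widetilde F$ is uniformly contractible. One can therefore build, skeleton by skeleton, a proper map from the nerve back to $\widetilde F$ whose composition with the nerve map is at bounded distance from the identity, and hence properly homotopic to it. But a proper map which factors through a complex of smaller dimension has degree zero.
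\end{proof}

\section{Scalar curvature and the full curvature tensor}\label{scalar}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{estimate}]
By Sections \ref{actions} and \ref{heat} we may assume that $M$ is simply connected and $G$ is connected. Since $R\geq-n/(2t)$, we have $R+n/t\geq\max\{|R|,n/(2t)\}$. So if the theorem fails for some $n$ and $Y$, rescaling gives $Y$-noncollapsed flows $(M_i,g_i(t))$, $t\in[-T_i,0]$, with actions of groups $G_i$ as in Theorem \ref{nocone}, and points $x_i$ such that
\[
|\Rm|(x_i,0)=1,\qquad R(x_i,0)\to0,\qquad T_i\to\infty .
\]
Pass to a subsequence so that $\nca_{x_i,0}(j)\to N_j$ for each integer $j\geq1$. The sequence $N_j$ is non-increasing, and by (h4) its limit $N_\infty$ lies in $[-Y,-\eps_n]$. Choose integers $\lambda_i\to\infty$ so slowly that $\lambda_iR(x_i,0)\to0$, $\lambda_i^2\leq T_i$, and $|\nca_{x_i,0}(j)-N_j|\leq1/\lambda_i$ for all $j\leq\lambda_i^2$. Replace $g_i(t)$ by $\lambda_i^{-1}g_i(\lambda_it)$. We still have $R(x_i,0)\to0$ and $T_i\to\infty$, and by monotonicity $\nca_{x_i,0}(\tau)\to N_\infty$ for every $\tau>0$. From $\partial_tR=\Delta R+2|\Rc|^2$ we obtain
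\begin{align*}
2\int_{-\tau}^0\int_{M_i}|\Rc|^2\,d\nu_{x_i,0;t}\,dt&=R(x_i,0)-\int_{M_i}R\,d\nu_{x_i,0;-\tau}\\
&\leq R(x_i,0)+\frac{n}{2(T_i-\tau)}\longrightarrow0 .
\end{align*}
Thus Theorem \ref{bamler} applies. By Corollary \ref{model} and Proposition \ref{GH}, rescaled time slices of these flows converge to a model cone, contradicting Theorem \ref{nocone}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $g_0$ has bounded curvature and positive injectivity radius, it satisfies a Sobolev inequality. Hence $\mu(g_0,\tau)\geq-Y$ for some $Y$ and all $\tau\in(0,\omega]$, and the flow is $Y$-noncollapsed. Theorem \ref{estimate} gives (i) for $t\geq\omega/2$, and for $t\leq\omega/2$ the curvature is bounded. Part (ii) follows from (i) and the inequality $\sup_M|\Rm|\geq c(n)/(\omega-t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{singular}]
As above, the flow is $Y$-noncollapsed. If the estimate fails, there are points $(x_i,t_i)$ with $r_i^2|\Rm|(x_i,t_i)\to\infty$, where
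\[
r_i^{-2}=1+\sup_MR_+(g(t_i))+d_{g(t_i)}(x_i,S)^{-2}.
\]
In particular $t_i\to\omega$. Let $y_i$ maximize $(r_i-d_{g(t_i)}(x_i,\cdot))^2|\Rm|(\cdot,t_i)$ on $B_{g(t_i)}(x_i,r_i)$. Translate $t_i$ to $0$ and rescale so that $|\Rm|(y_i,0)=1$. The new flows $g_i(t)$ are defined on $[-T_i,0]$ with $T_i\to\infty$, and $\sup_MR_+(g_i(0))\to0$. Moreover, for some $A_i\to\infty$, the ball $B_{g_i(0)}(y_i,A_i)$ misses $S$ and $|\Rm|(\cdot,0)\leq4$ on it. By (h5), all $g_i(0)$-balls of any fixed radius $r$ have volume at least $c(n,Y)r^n$ for large $i$. By (h6), the curvature is uniformly bounded on $B_{g_i(0)}(y_i,A_i-1)\times[-\eps^2,0]$ for some $\eps>0$.

The set $S$ has codimension at least two, so $M\setminus S$ is connected. Lift the metrics, the base points and the action to its universal cover $\widehat M$. This does not decrease the volume of balls. By Hamilton's compactness theorem \cite{Ham2}, a subsequence converges smoothly to a flow $(N,h(t))$, $t\in(-\eps^2,0]$, in which $h(0)$ is complete, non-flat and of Euclidean volume growth. In the limit $R\geq0$ and $R(\cdot,0)=0$, so at time zero we have $0\geq\partial_tR=2|\Rc|^2$. Thus $h(0)$ is Ricci flat.

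By \cite{CC,CN}, a tangent cone at infinity of $(N,h(0))$ is a metric cone other than $\RR^n$. All its iterated tangent cones are metric cones and pointed limits of rescalings of $(N,h(0))$, with smooth convergence on a connected open set whose complement has codimension at least four. As in Corollary \ref{model}, one of them is a model cone. A diagonal sequence of rescalings of $(\widehat M,g_i(0))$ converges to it in the sense of Definition \ref{conv}, with $d_i$ the Riemannian distance. This contradicts Theorem \ref{nocone}.
\end{proof}

Theorem \ref{estimate} has content even for flows which evolve only by scaling.

\begin{corollary}\label{einstein}
Let $(M^n,g)$ be a closed Einstein manifold with $|\Rc|\leq1$, volume at least $v>0$ and diameter at most $D$. If $g$ is invariant under an admissible action without singular orbits, then $|\Rm|\leq C(n,v,D)$. In particular, these manifolds form a smoothly precompact family.
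\end{corollary}

\begin{proof}
The Sobolev constant of $g$ is controlled by $n$, $v$ and $D$, so the Ricci flow of $g$ on $[0,\frac14]$ is $Y(n,v,D)$-noncollapsed. Apply Theorem \ref{estimate} at $t=\frac14$, and then Cheeger--Gromov compactness.
\end{proof}

\begin{remark}\label{sharp}
A Ricci-flat manifold with bounded curvature and Euclidean volume growth defines a static flow on $[0,\infty)$ which is $Y$-noncollapsed for some $Y$. Unless it is flat, it violates the estimate in Theorem \ref{estimate} as $t\to\infty$. B\"ohm's asymptotically conical warped products on $\RR^3\times S^q$, $q\geq2$, are of this kind \cite{Bo2}, and $\SO(q+1)$ acts on them with cohomogeneity three and no singular orbits. So asphericity is needed in (b). The product of the Eguchi--Hanson metric with $\RR^{n-4}$, acted on by translations, shows that (b) does not extend to cohomogeneity four. Likewise, the Einstein metrics on $S^3\times S^2$ in \cite{Bo1} show that Corollary \ref{einstein} fails for general actions of cohomogeneity three.
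\end{remark}

\begin{remark}
The flows with bounded scalar curvature in \cite{O1} live on $S^2\times S^{q+1}$ with $q$ large. The group $\SO(3)\times\SO(q+1)$ acts on them with cohomogeneity one and two singular orbits, and $\SO(3)$ acts with cohomogeneity $q+1$ and no singular orbits. So neither of the two assumptions on the action can be dropped from Theorem \ref{main}, even if one only asks for $R$ to be unbounded. Our arguments do not decide whether this weaker conclusion holds for all actions of cohomogeneity three without singular orbits.
\end{remark}

\begin{remark}
It is also proved in \cite{Laf} that $R\to-\infty$ when a homogeneous flow cannot be continued backward past a finite time. This has no counterpart in positive cohomogeneity. Take an $S^1$-invariant metric on the $2$-torus which is flat on an open set but not everywhere. By analyticity \cite{Ban} its flow cannot be continued to negative times, although its curvature stays bounded as $t\to0$.
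\end{remark}

\begin{thebibliography}{Ham2}

\bibitem[AK]{AK} S. Angenent, D. Knopf, An example of neckpinching for Ricci flow on $S^{n+1}$, \emph{Math. Res. Lett.} 11 (2004).

\bibitem[Ba1]{Ba1} R. Bamler, Entropy and heat kernel bounds on a Ricci flow background, arXiv:2008.07093.

\bibitem[Ba2]{Ba2} R. Bamler, Compactness theory of the space of super Ricci flows, \emph{Invent. Math.} 233 (2023). Numbering as in arXiv:2008.09298.

\bibitem[Ba3]{Ba3} R. Bamler, Structure theory of non-collapsed limits of Ricci flows, arXiv:2009.03243.

\bibitem[Ba4]{Ba4} R. Bamler, On the fundamental group of non-collapsed ancient Ricci flows, arXiv:2110.02254.

\bibitem[Ban]{Ban} S. Bando, Real analyticity of solutions of Hamilton's equation, \emph{Math. Z.} 195 (1987).

\bibitem[B\"o1]{Bo1} C. B\"ohm, Inhomogeneous Einstein metrics on low-dimensional spheres and other low-dimensional spaces, \emph{Invent. Math.} 134 (1998).

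\bibitem[B\"o2]{Bo2} C. B\"ohm, Non-compact cohomogeneity one Einstein manifolds, \emph{Bull. Soc. Math. France} 127 (1999).

\bibitem[B\"o3]{Bo3} C. B\"ohm, On the long time behavior of homogeneous Ricci flows, \emph{Comment. Math. Helv.} 90 (2015).

\bibitem[BLS]{BLS} C. B\"ohm, R. Lafuente, M. Simon, Optimal curvature estimates for homogeneous Ricci flows, \emph{Int. Math. Res. Not.} (2019), arXiv:1604.02625.

\bibitem[BGP]{BGP} Yu. Burago, M. Gromov, G. Perelman, A. D. Alexandrov spaces with curvature bounded below, \emph{Russian Math. Surveys} 47 (1992).

\bibitem[CC]{CC} J. Cheeger, T. Colding, On the structure of spaces with Ricci curvature bounded below. I, \emph{J. Differential Geom.} 46 (1997).

\bibitem[CN]{CN} J. Cheeger, A. Naber, Regularity of Einstein manifolds and the codimension 4 conjecture, \emph{Ann. of Math.} 182 (2015).

\bibitem[CZ]{CZ} B.-L. Chen, X.-P. Zhu, Uniqueness of the Ricci flow on complete noncompact manifolds, \emph{J. Differential Geom.} 74 (2006).

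\bibitem[CCZ]{CCZ} H. Chen, Z. Chen, F. Zhu, Blow-down limits and collapse of immortal homogeneous Ricci flows, arXiv:2612.25646.

\bibitem[EMT]{EMT} J. Enders, R. M\"uller, P. Topping, On Type-I singularities in Ricci flow, \emph{Comm. Anal. Geom.} 19 (2011).

\bibitem[FL]{FL} H. Fang, Y. Li, On the structure of noncollapsed Ricci flow limit spaces, arXiv:2510.12398.

\bibitem[FY]{FY} K. Fukaya, T. Yamaguchi, The fundamental groups of almost nonnegatively curved manifolds, \emph{Ann. of Math.} 136 (1992).

\bibitem[Gr]{Gr} M. Gromov, Filling Riemannian manifolds, \emph{J. Differential Geom.} 18 (1983).

\bibitem[Ha1]{Ham} R. Hamilton, The formation of singularities in the Ricci flow, \emph{Surveys in Differential Geometry} II (1995).

\bibitem[Ha2]{Ham2} R. Hamilton, A compactness property for solutions of the Ricci flow, \emph{Amer. J. Math.} 117 (1995).

\bibitem[Iv]{Iv} T. Ivey, Ricci solitons on compact three-manifolds, \emph{Differential Geom. Appl.} 3 (1993).

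\bibitem[La]{Laf} R. Lafuente, Scalar curvature behavior of homogeneous Ricci flows, \emph{J. Geom. Anal.} 25 (2015), arXiv:1212.6558.

\bibitem[LS]{LS} J. Lott, N. Sesum, Ricci flow on three-dimensional manifolds with symmetry, \emph{Comment. Math. Helv.} 89 (2014).

\bibitem[O1]{O1} OpenAI, A closed Ricci flow with bounded scalar curvature and finite-time curvature blowup, preprint (2026), github.com/openai/math.

\bibitem[O2]{O2} OpenAI, Bounded scalar curvature and smooth extension of four-dimensional Ricci flow, preprint (2026), github.com/openai/math.

\bibitem[Pe]{Pe} G. Perelman, The entropy formula for the Ricci flow and its geometric applications, arXiv:math/0211159.

\bibitem[Se]{Ses} N. Sesum, Curvature tensor under the Ricci flow, \emph{Amer. J. Math.} 127 (2005).

\bibitem[St]{St} M. Stolarski, Curvature blow-up in doubly-warped product metrics evolving by Ricci flow, \emph{Mem. Amer. Math. Soc.} 295 (2024).

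\bibitem[Zh]{Zh} Z. Zhang, Scalar curvature behavior for finite-time singularity of K\"ahler-Ricci flow, \emph{Michigan Math. J.} 59 (2010).

\end{thebibliography}

\end{document}
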